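# A short proof of the existence of sign-changing bubble towers on pierced domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figueroa proved that the asymmetric sinh-Poisson equation, on any smooth planar domain with a suitable small hole, has sign-changing towers of any number of singular Liouville bubbles. We give a short, self-contained proof. The parameters are read off a broken line. The linearized operator is inverted by counting its negative eigenvalues on two annuli, one inside the domain and one containing it. The proof also gives the Morse index of the towers. In a separate final section we show that the companion assertion about mean field towers with exactly prescribed masses needs a correction.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. Fix any point of $\Omega$, take it as the origin, and put $\Omega_\epsilon=\Omega\setminus\overline{B_\epsilon(0)}$. Let $\tau>0$, and let $V_0,V_1$ be smooth, positive and bounded on $\Omega$. We study

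$$
-\Delta u=\rho\,(V_0e^{u}-V_1e^{-\tau u})\ \text{ in }\Omega_\epsilon,\qquad u=0\ \text{ on }\partial\Omega_\epsilon . \tag{1}
$$

As in [F], a constant $\nu>0$ multiplying $V_1$ is absorbed into $V_1$. (If $\nu=0$, every solution is positive.) Let $G(x)=-\frac1{2\pi}\log|x|+H(x)$ be the Dirichlet Green function of $\Omega$ with pole $0$. Set

$$
(s_j,W_j)=\begin{cases}(1,\,V_0),& j\text{ odd},\\ (-\tau,\,\tau V_1),& j\text{ even}.\end{cases}
$$

Given $\alpha_1>2$, define $\alpha_j=|s_j|\big(\alpha_1+2(j-1)(1+1/\tau)\big)$. Equivalently,

$$
\frac{\alpha_{j+1}-2}{s_{j+1}}=-\frac{\alpha_j+2}{s_j}. \tag{2}
$$

In particular, every $\alpha_j>2$.

**Theorem.** *Let $m\ge2$ and $\alpha_1>2$, and suppose that none of $\alpha_1,\dots,\alpha_m$ is an even integer. There are $\eta>0$ and radii $\delta_j=d_j\rho^{\gamma_j}$, with $d_j>0$ and $\gamma_0>\gamma_1>\dots>\gamma_m>0$, such that for every small $\rho>0$, problem (1) with $\epsilon=\delta_0$ has a solution $u_\rho=U+O(\rho^\eta)$, uniformly in $\Omega_\epsilon$, where*

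$$
U=\frac{2\pi(\alpha_m+2)}{s_m}\,G-\sum_{j=1}^m\frac2{s_j}\log\Big(1+\frac{\delta_j^{\alpha_j}}{|x|^{\alpha_j}}\Big). \tag{3}
$$

*Moreover, as $\rho\to0$:*

- **(a)** *$u_\rho\to 2\pi(\alpha_m+2)s_m^{-1}G$ locally uniformly in $\overline\Omega\setminus\{0\}$.*
- **(b)** *$(-1)^{j+1}u_\rho\to+\infty$ on the circle $|x|=\delta_j$ for $1\le j\le m$. In particular $u_\rho$ changes sign.*
- **(c)** *For $i=1,2$, $\ \rho\int_{\Omega_\epsilon}W_ie^{s_iu_\rho}\,dx=4\pi\sum_{j\equiv i}\alpha_j+O(\rho^\eta)$.*
- **(d)** *$u_\rho$ is nondegenerate, with Morse index $n=\sum_{j=1}^m\big(2\lfloor\alpha_j/2\rfloor+1\big)$.*

Here and below, $\sum_{j\equiv i}$ runs over those $1\le j\le m$ that have the parity of $i$.

### Previous results

The existence of a sign-changing tower satisfying (a) is the main theorem of Figueroa [F, Theorem 1.1]. Our assumption on the $\alpha_j$ is the standing assumption of that paper; see also Remark 2.

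Earlier, towers on symmetric domains without a hole were built by Grossi and Pistoia [GP] for $\tau=1$, and by Pistoia and Ricciardi [PR] for asymmetric exponents. Ahmedou and Pistoia [AP] used a small hole to produce a single singular bubble of prescribed exponent.

The proof in [F] is the only one I know. It computes all scales explicitly, with separate parity cases, and estimates the errors in $L^p$. It then inverts the linearized operator by contradiction. That step uses blow-up limits at every scale, a compact weighted embedding, the classification of the limiting kernels, two families of test functions and an $(m+1)\times(m+1)$ determinant.

### What is new

We keep the approximate solution of [GP, PR, F] and finish with a contraction. The analysis in between is replaced by three observations.

1. In the variable $t=\log|x|$, the tower is a smoothed broken line. The scales need not be computed, and the error is exponentially small in $\log(1/\rho)$ in the supremum norm.
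2. Dirichlet eigenvalues are monotone in the domain. If an inscribed and a circumscribed annulus have the same number of negative eigenvalues, their spectral gap passes to $\Omega_\epsilon$.
3. On an annulus, both the count and the gap follow from explicit solutions of an ODE.

The complete proof is in Sections 2–4. It uses only the maximum principle, basic elliptic regularity, the spectral theorem with min–max, and the contraction principle. It needs no blow-up argument and no nondegeneracy theorem. The index formula in (d) appears to be new.

Logarithmic variables for bubble towers appear in [DDM]. Eigenvalues with weight $|x|^{-2}$ are a standard tool for radial solutions; see [DIP, AGG]. Lemma 3 uses the classical Darboux solutions for a $\operatorname{sech}^2$ potential and Picone's identity, both verified directly.

Section 5 concerns the mean field companion [F, Theorem 1.2]. It is not needed for the Theorem.

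## 2. The approximate solution

The statement is invariant under dilations, so we assume $B_r\subset\Omega\subset B_1$ for some $r>0$. Put $L=\log(1/\rho)$, which is taken large. The letters $c,C$ denote positive constants independent of $L$. The symbol $\mathcal E$ denotes any quantity that is uniformly $O(e^{-cL})$.

Write $x=e^{t}(\cos\theta,\sin\theta)$, so that $|x|^2\Delta=\partial_t^2+\partial_\theta^2$ and $dt\,d\theta=|x|^{-2}dx$. The equation in (1) becomes

$$
-|x|^2\Delta u=\frac{f_1(u)}{s_1}+\frac{f_2(u)}{s_2},\qquad f_i(u)=\rho\,W_i(x)\,e^{2t+s_iu}. \tag{4}
$$

Define slopes $p_0=\alpha_1-2>0$ and $p_j=-(\alpha_j+2)/s_j$ for $j\ge1$. By (2),

$$
2+s_jp_{j-1}=\alpha_j,\qquad 2+s_jp_j=-\alpha_j\qquad(1\le j\le m). \tag{5}
$$

Let $b_j=\log\big(2\alpha_j^2/W_j(0)\big)$.

**Lemma 1.** *There are $t_0<\dots<t_m<t_{m+1}=0$ and a continuous function $\ell$ on $[t_0,0]$, with slope $p_j$ on $[t_j,t_{j+1}]$, such that $\ell(t_0)=0$, $\ell(0)=-2\pi p_mH(0)$, and*

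$$
2t_j+s_j\ell(t_j)=L+b_j\qquad(1\le j\le m). \tag{6}
$$

*Each $t_j$ is an affine function of $L$. Moreover $s_j\ell(t_j)\ge L-C$ for $1\le j\le m$, and*

$$
cL\le t_{j+1}-t_j\le CL\qquad(0\le j\le m). \tag{7}
$$

*Proof.* Draw $\ell$ from right to left. Suppose that $t_{j+1}\le0$ and $\ell(t_{j+1})$ have been defined, are affine in $L$, and satisfy $s_j\ell(t_{j+1})\le C$. This holds for $j=m$. By (5), condition (6) reads

$$
\alpha_j(t_{j+1}-t_j)=L+b_j-2t_{j+1}-s_j\ell(t_{j+1}),
$$

and the right side is at least $L-C$. This defines $t_j$ and $\ell(t_j)$, both affine in $L$. By (6), $s_j\ell(t_j)\ge L-C>0$. Hence $s_{j-1}\ell(t_j)<0$, and the induction continues down to $j=1$. Finally, define $t_0$ by $t_1-t_0=\ell(t_1)/p_0\ge cL$. ∎

Set $\delta_j=e^{t_j}$ and $\epsilon=\delta_0$. By Lemma 1, these radii have the form stated in the Theorem. With $a_j=\alpha_j/2$, put

$$
K_j(t)=2a_j^2\operatorname{sech}^2\big(a_j(t-t_j)\big)=\frac{2\alpha_j^2e^{-\alpha_j|t-t_j|}}{(1+e^{-\alpha_j|t-t_j|})^2},\qquad K=\sum_{j=1}^mK_j .
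$$

Differentiating (3) gives $-|x|^2\Delta U=\sum_jK_j/s_j$.

Since $p_{j-1}-p_j=2\alpha_j/s_j$, we have

$$
\ell(t)=p_m\big(t-2\pi H(0)\big)-\sum_{j=1}^m\frac{2\alpha_j}{s_j}(t_j-t)_+ .
$$

Using $\log(1+e^{z})=z_++\log(1+e^{-|z|})$ and $H(x)=H(0)+O(e^t)$, we can therefore write (3) as

$$
U=\ell(t)-\sum_{j=1}^m\frac2{s_j}\log\big(1+e^{-\alpha_j|t-t_j|}\big)+O(e^t). \tag{8}
$$

**Lemma 2.** *We have $U=\mathcal E$ on $\partial\Omega_\epsilon$, and $f_i(U)=\sum_{j\equiv i}K_j+\mathcal E$ in $\Omega_\epsilon$ for $i=1,2$.*

*Proof.* On $\partial\Omega$, use (3) and $G=0$. On $|x|=\epsilon$, use (7), (8) and $\ell(t_0)=0$.

Now fix $i$, and let $t$ lie in one of the intervals $[t_0,t_1],\dots,[t_m,t_{m+1}]$. Exactly one endpoint of this interval, say $t_j$, has index of the same parity as $i$. By (7), every $K_k$ with $k\equiv i$ and $k\ne j$ is $\mathcal E$ on the interval.

Suppose $1\le j\le m$. By (5) and (6), $2t+s_j\ell(t)=L+b_j-\alpha_j|t-t_j|$. Insert this and (8) into the definition of $f_i$. Since $W_j(x)=W_j(0)+O(e^t)$ and $e^t=e^{-|t-t_{m+1}|}$, we get

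$$
f_i(U)=K_j\Big(1+O\Big(\sum_{1\le k\le m+1,\ k\ne j}e^{-|t-t_k|}\Big)\Big)=K_j+\mathcal E .
$$

The last step uses $K_je^{-|t-t_k|}\le Ce^{-|t_j-t_k|}$.

Suppose instead that $j=0$ or $j=m+1$. Then $\ell(t_j)=O(1)$, and $s_i\ell<0$ at the other endpoint by Lemma 1. Hence $s_iU\le C$ on the whole interval, and $f_i(U)=O(\rho)$. ∎

## 3. The linear operator

In this section, the only property of the $t_j$ that we use is (7).

**Lemma 3.** *Fix $t^*\le0$. Let $\mu_1<\mu_2<\cdots$ be the Dirichlet eigenvalues of $-\partial_t^2-K$ on $(t_0,t^*)$. Then $\mu_{m+1}\ge cL^{-2}$. As $L\to\infty$, the eigenvalues $\mu_1,\dots,\mu_m$ converge, in some order, to $-a_1^2,\dots,-a_m^2$.*

*Proof.* Cut $(t_0,t^*)$ into intervals $J_1,\dots,J_m$ at the points $\bar t_j=(t_j+t_{j+1})/2$, $1\le j<m$. The ends of $J_j$ are at distance at least $cL$ from $t_j$, and $K=K_j+\mathcal E$ on $J_j$.

*The bound on $\mu_{m+1}$.* Let $\omega=1/|t_0|$, which is comparable to $1/L$. Put

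$$
\sigma_j(t)=\omega t+\frac jm\in[-1,1],\qquad T_j(t)=a_j\tanh\big(a_j(t-t_j)\big),\qquad y_j=T_j\cos\sigma_j+\omega\sin\sigma_j .
$$

From $T_j'=K_j/2$ and $T_j''=-K_jT_j$ we get

$$
y_j''=-(K_j+\omega^2)\,y_j .
$$

Write $y_j=z_j\cos\sigma_j$, where $z_j=T_j+\omega\tan\sigma_j$. The function $z_j$ has positive derivative, and it equals $-a_j+o(1)$ and $a_j+o(1)$ at the two ends of $J_j$. So $y_j$ has exactly one zero $\zeta_j$ in $J_j$, and this zero is simple.

Let $q_j=y_j'/y_j=-\omega\tan\sigma_j+z_j'/z_j$. At the ends of $J_j$ we have $z_j'/z_j=O(\omega^2)$. Hence, at the cut point $\bar t_j$,

$$
q_j-q_{j+1}=\omega(\tan\sigma_{j+1}-\tan\sigma_j)+O(\omega^2)\ge\frac\omega m-C\omega^2>0. \tag{9}
$$

Choose a nonzero linear combination $\phi$ of the first $m+1$ eigenfunctions that vanishes at $\zeta_1,\dots,\zeta_m$. Then $q_j\phi$ is smooth on $\overline{J_j}$. Since $q_j'+q_j^2=-(K_j+\omega^2)$, we have on $J_j$

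$$
\phi'^2-(K_j+\omega^2)\phi^2=(\phi'-q_j\phi)^2+(q_j\phi^2)' .
$$

Integrate over $J_j$ and sum over $j$. The boundary terms add up to $\sum_{j<m}(q_j-q_{j+1})(\bar t_j)\,\phi(\bar t_j)^2$, which is nonnegative by (9). Therefore

$$
\mu_{m+1}\int\phi^2\ \ge\ \int(\phi'^2-K\phi^2)\ \ge\ (\omega^2-Ce^{-cL})\int\phi^2 ,
$$

and $\mu_{m+1}\ge cL^{-2}$.

*The first $m$ eigenvalues.* The function $\psi=\operatorname{sech}(a_j(t-t_j))$ solves $-\psi''-K_j\psi=-a_j^2\psi$. Cut it off within distance $1$ of the ends of $J_j$. This gives $\psi_j\in C_c^\infty(J_j)$ with

$$
\|(-\partial_t^2-K+a_j^2)\psi_j\|_{L^2}\le o(1)\,\|\psi_j\|_{L^2}.
$$

The supports are disjoint. So if a value $a$ occurs $d$ times among the $a_j$, the same inequality holds on a $d$-dimensional space. By the spectral theorem, at least $d$ eigenvalues then lie within $o(1)$ of $-a^2$. This produces $m$ negative eigenvalues in all. Since $\mu_{m+1}>0$, they are $\mu_1,\dots,\mu_m$. ∎

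Let $\mathcal L=-|x|^2\Delta-K$, with Dirichlet conditions. On a bounded domain $D$ with $0\notin\overline D$, this operator is self-adjoint in $L^2(D,|x|^{-2}dx)$ and has discrete spectrum. Its eigenvalues $\Lambda_1(D)\le\Lambda_2(D)\le\cdots$ are the min–max values on $H_0^1(D)$ of

$$
\frac{\int_D\big(|\nabla\phi|^2-K|x|^{-2}\phi^2\big)\,dx}{\int_D|x|^{-2}\phi^2\,dx}.
$$

In particular, they do not increase when $D$ is enlarged.

**Lemma 4.** *On $\Omega_\epsilon$, the operator $\mathcal L$ has exactly $n$ negative eigenvalues, and no eigenvalue in $(-cL^{-2},cL^{-2})$. Moreover,*

$$
\|\mathcal L^{-1}h\|_\infty\le CL^4\|h\|_\infty . \tag{10}
$$

*Proof.* Let $A_R=\{\epsilon<|x|<R\}$ with $R\in\{r,1\}$. By Fourier expansion in $\theta$, the eigenvalues of $\mathcal L$ on $A_R$ are

$$
\mu_i+k^2\qquad(i\ge1,\ k\in\mathbb Z), \tag{11}
$$

where the $\mu_i$ are those of Lemma 3 with $t^*=\log R$. No $a_j$ is an integer. So by Lemma 3, exactly $\sum_j\#\{k\in\mathbb Z:|k|<a_j\}=n$ of the numbers (11) are at most $-c$, and all the others are at least $cL^{-2}$. Since $A_r\subset\Omega_\epsilon\subset A_1$,

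$$
\Lambda_n(\Omega_\epsilon)\le\Lambda_n(A_r)\le-c,\qquad \Lambda_{n+1}(\Omega_\epsilon)\ge\Lambda_{n+1}(A_1)\ge cL^{-2}.
$$

This proves the first assertion.

Let $\|\cdot\|_2$ be the norm of $L^2(\Omega_\epsilon,|x|^{-2}dx)$. The total measure is $O(L)$, so $\phi=\mathcal L^{-1}h$ satisfies

$$
\|\phi\|_2\le CL^2\|h\|_2\le CL^{5/2}\|h\|_\infty .
$$

By the maximum principle, the Green function of $-\Delta$ on $\Omega_\epsilon$ satisfies $0\le G_\epsilon(x,y)\le\frac1{2\pi}\log\frac2{|x-y|}$. Splitting the integral at $|x-y|=\epsilon$ gives

$$
\|G_\epsilon(x,\cdot)\|_2^2\le CL^2\cdot L+\epsilon^{-2}\int_{|z|<\epsilon}\log^2\frac2{|z|}\,dz\le CL^3 .
$$

Now apply Cauchy–Schwarz to $\phi(x)=\int G_\epsilon(x,y)\,(K\phi+h)(y)\,|y|^{-2}dy$. Since $K\le C$, this gives (10). ∎

## 4. Proof of the Theorem

Subtract from $U$ the harmonic function in $\Omega_\epsilon$ with the same boundary values, and call the result $\widetilde U$. Put $E_i=f_i(\widetilde U)-\sum_{j\equiv i}K_j$. By Lemma 2 and the maximum principle, there is $\eta>0$ such that

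$$
\|\widetilde U-U\|_\infty+\|E_1\|_\infty+\|E_2\|_\infty\le C\rho^{2\eta}.
$$

By (4), $u=\widetilde U+\phi$ solves (1) if $\phi$ vanishes on $\partial\Omega_\epsilon$ and

$$
\mathcal L\phi=N(\phi):=\sum_{j=1}^m\frac{K_j}{s_j}\big(e^{s_j\phi}-1-s_j\phi\big)+\sum_{i=1}^2\frac{E_i}{s_i}\,e^{s_i\phi}.
$$

On the ball $\|\phi\|_\infty\le\rho^\eta$ of $L^\infty(\Omega_\epsilon)$, the map $N$ is bounded by $C\rho^{2\eta}$ and has Lipschitz constant at most $C\rho^\eta$. Since $L^4\rho^\eta\to0$, estimate (10) shows that $\mathcal L^{-1}N$ is a contraction of this ball into itself. Its fixed point gives a solution $u_\rho=U+O(\rho^\eta)$, which is classical by elliptic regularity.

Statement (a) follows from (3). By (8) and Lemma 1, $s_ju_\rho\ge L-C$ on $|x|=\delta_j$, which gives (b).

Next, $f_i(u_\rho)=\sum_{j\equiv i}K_j+\mathcal E$. Integrating against $dt\,d\theta$ and using $\int_{\mathbb R}K_j\,dt=2\alpha_j$ gives (c), after decreasing $\eta$.

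Finally, the linearization of (4) at $u_\rho$ is $-|x|^2\Delta-f_1(u_\rho)-f_2(u_\rho)=\mathcal L+\mathcal E$. So (d) follows from Lemma 4. ∎

**Remark 1 (the radius).** The hole is the same as in [F]. Write $\ell=p_jt+\beta_j$ on $[t_j,t_{j+1}]$. Evaluating (6) from both sides of $t_j$ and adding gives $\beta_{j-1}+\beta_j=2(L+b_j)/s_j$. The alternating sum of these identities, together with $p_0t_0=-\beta_0$, yields

$$
\epsilon^{\alpha_1-2}=e^{2\pi|p_m|H(0)}\prod_{j=1}^m\Big(\frac{\rho\,W_j(0)}{2\alpha_j^2}\Big)^{2/|s_j|}.
$$

**Remark 2 (even exponents).** Sign-changing solutions satisfying (a), for some $\epsilon(\rho)\to0$, exist for every $\alpha_1>2$. Only countably many values were excluded, so we can choose admissible $\alpha_1^{(k)}\to\alpha_1$. Choose $\rho_k\downarrow0$ such that, for $\rho<\rho_k$, the $k$-th family exists, changes sign, has $\epsilon<1/k$, and is within $1/k$ of its limit on $\{|x|\ge1/k\}$. Then use the $k$-th family for $\rho_{k+1}\le\rho<\rho_k$.

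## 5. The mean field form

The paper [F] also considers

$$
-\Delta u=\lambda_0\frac{V_0e^u}{\int_{\Omega_\epsilon}V_0e^u}-\lambda_1\tau\frac{V_1e^{-\tau u}}{\int_{\Omega_\epsilon}V_1e^{-\tau u}}\ \text{ in }\Omega_\epsilon,\qquad u=0\ \text{ on }\partial\Omega_\epsilon . \tag{12}
$$

Since $\epsilon=d_0\rho^{\gamma_0}$, part (c) of the Theorem gives the following.

**Corollary.** *Under the assumptions of the Theorem, for every small $\epsilon$, problem (12) has a sign-changing tower of $m$ bubbles satisfying (a), for some parameters*

$$
\lambda_0=4\pi\sum_{j\text{ odd}}\alpha_j+O(\epsilon^c),\qquad \lambda_1\tau^2=4\pi\sum_{j\text{ even}}\alpha_j+O(\epsilon^c).
$$

In [F, Theorem 1.2 and Proposition 4.2], such towers are asserted to exist with both error terms equal to zero. This is false in general, as the following example shows.

Take $\Omega=B_1$, $V_0=V_1=1$, $\tau=1$, $m=2$ and $\alpha_1=3$. Then $\alpha_2=7$, and the exact parameters are $(\lambda_0,\lambda_1)=(12\pi,28\pi)$. For a solution $u$ of (12), write

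$$
\rho_+=\frac{\lambda_0}{\int e^u},\qquad\rho_-=\frac{\lambda_1}{\int e^{-u}},\qquad f=\rho_+e^{2t+u},\qquad g=\rho_-e^{2t-u}.
$$

**Proposition.** *For these data, there is no sequence of solutions of (12) with $\epsilon\to0$ and $f+g=K_1+K_2+o(1)$ uniformly. Here the centres $t_1,t_2$ may be any points satisfying (7), with $t_0=\log\epsilon$, $t_3=0$ and $L=|\log\epsilon|$.*

By Lemma 2, this excludes solutions with $\|u-U\|_\infty\to0$, and hence those asserted in [F, Proposition 4.2].

*Proof.* Suppose such a sequence exists. Evaluating $f+g$ at $t=0$ shows that $\rho_\pm\to0$.

*The solutions are radial.* The function $v=\partial_\theta u$ vanishes on the boundary and has mean zero on every circle centred at $0$. It satisfies $\mathcal Lv=(f+g-K)v$, so $\|\mathcal Lv\|_2\le o(1)\|v\|_2$. The eigenvalues (11) with $k\neq0$ stay away from $0$. Hence $v=0$ for small $\epsilon$.

*Two exact identities.* We now have $u''=g-f$ on $[t_0,0]$. Put

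$$
p=u'(t_0),\qquad P(t)=\int_{t_0}^tf,\qquad Q(t)=\int_{t_0}^tg,\qquad I=\int_{t_0}^0Qf .
$$

Then $P(0)=6$, $Q(0)=14$, and

$$
f'=(2+p-P+Q)f,\qquad g'=(2-p+P-Q)g. \tag{13}
$$

Integrate (13) over $[t_0,0]$, using $\int Pf=18$, $\int Qg=98$ and $\int Pg=84-I$. This gives

$$
(1-\epsilon^2)\rho_+=I-6(1-p),\qquad(1-\epsilon^2)\rho_-=14(1-p)-I .
$$

Adding, we get $8(1-p)=(1-\epsilon^2)(\rho_++\rho_-)$. So $\frac34\le p<1$ for small $\epsilon$, and

$$
I\ge\tfrac74(1-\epsilon^2)\rho_+ . \tag{14}
$$

*An upper bound for $I$.* By (13), $(1-Q)Q'\le g'\le(8-p-Q)Q'$. Integrate the first inequality over $[t_0,t]$ and the second over $[t,0]$ to get

$$
g\ge Q-\tfrac12Q^2,\qquad g\ge(14-Q)\big(\tfrac12Q-(1-p)\big).
$$

The first bound for $Q\le1$, and the second for $1\le Q\le13$, show that $Q\le4g$ wherever $Q\le13$. There $Qf\le4fg=4\rho_+\rho_-e^{4t}$, so this region contributes at most $\rho_+\rho_-$ to $I$.

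On the remaining interval, $Q\ge13$, and (13) gives $f'\ge9f$. This interval contributes at most $\frac{14}9f(0)=\frac{14}9\rho_+$.

Thus $I\le(\frac{14}9+\rho_-)\rho_+$. Since $\frac{14}9<\frac74$, this contradicts (14). ∎

The discrepancy comes from [F, Claim 5.8]. The auxiliary function $\eta_j$ used there solves its stated equation with twice the stated right-hand side. With that factor restored, the relation in Claim 5.8 repeats the one in Claim 5.7, and the two no longer force the kernel coefficients to vanish. This does not affect [F, Theorem 1.1].

The Proposition concerns towers. We do not decide whether (12), at the exact parameters, has solutions of some other shape with the outer limit (a).
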